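\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}

\title{A Tame Bijection between the Line and the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C64 (primary), 03C10, 03E15, 28A05 (secondary)}

\begin{document}

\begin{abstract}
We construct a Borel bijection from the line to the plane which can be adjoined to the real field without making any new closed set definable. This disproves Fornasiero's conjecture that every expansion of the real field which does not define the integers has a dimension function. The construction works over every o-minimal expansion of the real field in a countable language.
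\end{abstract}

\maketitle

\subsection*{Introduction}

An expansion of the real field which defines $\Int$ defines every projective set, and so has no useful geometry. Much of the study of tame expansions asks how far the converse holds, that is, which geometric properties follow merely from the fact that $\Int$ is not definable.

A basic such property is the existence of a \emph{dimension function} in the sense of van den Dries \cite{vdD-dimension}. This assigns a dimension to every definable set, in a way which is compatible with unions, with permutations of coordinates and with fibres. O-minimal structures have such a function. So do d-minimal structures, and so do dense pairs, in which it differs from topological dimension \cite{Fornasiero-matroids}. Fornasiero conjectured \cite[conjecture 7.1]{Fornasiero-restrained} that every expansion of the real field which does not define $\Int$ has a dimension function.

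For sets built from closed sets the picture is now complete. Assume that $\Int$ is not definable. Hieronymi and Miller \cite{Hieronymi-Miller} proved that the topological and metric dimensions of closed definable sets agree. The recent proof of Miller's conjecture \cite{Miller-conjecture} shows that the \emph{open core}, the reduct generated by the closed definable sets, has a dimension function. The conjecture for arbitrary definable sets is recorded there as open.

We show that it is false, and that it remains false if the open core is required to be o-minimal and all definable sets are required to be Borel.

\begin{maintheorem}
Let $\calR$ be an o-minimal expansion of the real field in a countable language. There is a bijection $\beta:\Real\to\Real^2$ with the following properties.
\begin{enumerate}
\item[(i)] Every closed subset of $\Real^n$ which is definable in $(\calR,\beta)$ is definable in $\calR$. In particular, $(\calR,\beta)$ does not define $\Int$.
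\item[(ii)] Every set definable in $(\calR,\beta)$ is Borel.
\item[(iii)] $\beta(x)=(x,0)$ for all $x$ outside a set of Hausdorff dimension zero.
\item[(iv)] $(\calR,\beta)$ has no dimension function.
\end{enumerate}
If the theory of $\calR$ is decidable, as it is for the real field itself, then $\beta$ may be chosen so that the theory of $(\calR,\beta)$ is decidable.
\end{maintheorem}

Let us describe the proof and its relation to earlier work.

The bijection is \emph{generic}: its graph meets every definable system of curves which it has no evident reason to miss. Generic expansions go back to Winkler \cite{Winkler}, and were developed by Chatzidakis and Pillay \cite{Chatzidakis-Pillay} and by Kruckman and Ramsey \cite{Kruckman-Ramsey}. Dolich, Miller and Steinhorn \cite{DMS} showed that a generic unary predicate does not enlarge the open core of an o-minimal structure. Other badly behaved structures with o-minimal open core are found in \cite{HNW} and \cite{BCH}.

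There are continuum many systems of curves, and the usual way to deal with them would be transfinite induction. To obtain a Borel bijection we must instead choose a point on each of them simultaneously, in such a way that no two choices collide. This is done in section \ref{section_separation}. Each choice is made through a rapidly decreasing sequence of scales, and at each scale one digit of one coordinate is prescribed. The digits are read from Hausdorff's independent family of functions \cite{Hausdorff}, so any two choices are separated at some scale. Treating one requirement at each scale is familiar from constructions of sets avoiding patterns, such as Keleti's \cite{Keleti}.

In section \ref{section_generic} we define generic bijections and construct a Borel one. Section \ref{section_definable} is devoted to the definable sets. A single embedding result, proposition \ref{prop_embedding}, gives both quantifier elimination and the description of the closed sets. The second deduction rests on a density property of types, as in the work of Boxall and Hieronymi \cite{Boxall-Hieronymi}. The theorem is deduced in section \ref{section_dimension}, where we also show that $\beta$ cannot be of Baire class one.

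\subsection*{Notation}

We write $\Nat=\{1,2,\dots\}$. `Definable' means definable with parameters, unless a set of parameters is specified. A \emph{box} is a product of open intervals.

We fix $\calR$ as in the theorem and add a symbol for each function, including each constant, which is definable without parameters. This does not change the definable sets. Let $\calL$ be the resulting countable language and $T$ the $\calL$-theory of $\calR$. Then $T$ has quantifier elimination. Since it has definable Skolem functions, every substructure of a model of $T$ is an elementary substructure. The smallest substructure of $\calR$ is denoted $P$; it is countably infinite.

The following facts about models of $T$ are taken from \cite[chapters 3, 4, 6, 7]{vdD-book}.
\begin{enumerate}
\item[(O1)] The boundary of a definable set has empty interior. A definable map on $N^d$, where $N\models T$, is $C^1$ outside a closed set with empty interior, which is definable over the same parameters.
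\item[(O2)] Only finitely many fibres of a definable function $N^d\to N$ have non-empty interior.
\item[(O3)] Definable functions satisfy the mean value theorem, and a continuous definable function on $[0,1]$ attains its extrema.
\end{enumerate}
By cell decomposition, all sets and maps definable in $\calR$ are Borel.

We also use the following facts about standard Borel spaces \cite[14.12, 15.1, 15.6]{Kechris}.
\begin{enumerate}
\item[(B1)] A map with Borel graph is Borel. The image of a Borel set under an injective Borel map is Borel.
\item[(B2)] Any two uncountable standard Borel spaces are Borel isomorphic. In particular, every standard Borel space is isomorphic to a Borel subset of $\{0,1\}^{\Nat}$.
\end{enumerate}

\section{Separating a continuum of choices}\label{section_separation}

This section involves no model theory.

\begin{definition}
Let $L\ge1$. A function $g:[0,1]\to\Real$ is \emph{$L$-regular} if
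\[L^{-1}\abs{s-t}\le\abs{g(s)-g(t)}\le L\abs{s-t}\qquad\mbox{for all }s,t\in[0,1].\]
It is \emph{regular} if it is $L$-regular for some $L$. The same definitions apply over any ordered field, with $L$ an element of that field.
\end{definition}

A regular real function is continuous and strictly monotone. We fix two sequences of scales by setting
\[\ep_1=\tfrac12,\qquad\eta_j=\ep_j^{\,j},\qquad\ep_{j+1}=\frac{\eta_j}{j+1}.\]
Thus $\ep_j\le\frac12$ for all $j$, and $\eta_j<\ep_j$ for $j\ge2$. Put
\[E=\{y\in\Real:\operatorname{dist}(y,\ep_j\Int)\le\eta_j\mbox{ for infinitely many }j\}.\]

\begin{lemma}\label{lemma_E}
$E$ is a Borel set of Hausdorff dimension zero.
\end{lemma}
\begin{proof}
It is the upper limit of a sequence of closed sets, and hence Borel. Inside an interval of length one, the $j$th of these sets is covered by at most $\ep_j^{-1}+3$ intervals of length $2\eta_j$. For each $s>0$ the series $\sum_j\ep_j^{-1}\eta_j^{\,s}=\sum_j\ep_j^{\,js-1}$ converges, because its terms are eventually at most $2^{1-js}$. So $E$ has $s$-dimensional Hausdorff measure zero.
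\end{proof}

The next lemma is Hausdorff's construction \cite{Hausdorff}. We recall the proof in order to see that the functions are continuous.

\begin{lemma}\label{lemma_independent}
There are locally constant maps $h_j:\{0,1\}^{\Nat}\to\Nat\times\{0,1\}$, for $j\in\Nat$, with the following property. If $\s\neq\s'$ and $m,m'\in\Nat\times\{0,1\}$, then there are infinitely many $j$ for which $h_j(\s)=m$ and $h_j(\s')=m'$.
\end{lemma}
\begin{proof}
There are only countably many maps $\{0,1\}^{\Nat}\to\Nat\times\{0,1\}$ which depend on finitely many coordinates. Let $(h_j)$ be a list in which each of them occurs infinitely often. Since $\s$ and $\s'$ differ in some coordinate, one of these maps sends $\s$ to $m$ and $\s'$ to $m'$.
\end{proof}

\begin{proposition}\label{prop_separation}
Let $S$ be a standard Borel space. Let $L:S\to\Nat$ and $g_i:S\times[0,1]\to\Real$, for $i\in\Nat$, be Borel maps such that $g_i(\s,\cdot)$ is $L(\s)$-regular for all $i$ and $\s$. Then there is a Borel map $t:S\to[0,1]$ such that
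\begin{enumerate}
\item[(i)] $g_i(\s,t(\s))\in E$ for all $i$ and $\s$;
\item[(ii)] $g_i(\s,t(\s))\neq g_{i'}(\s',t(\s'))$ for all $i,i'$, whenever $\s\neq\s'$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (B2) we may assume that $S$ is a Borel subset of $\{0,1\}^{\Nat}$. Fix $\s\in S$ and write $L=L(\s)$. We define closed intervals $I_1\supseteq I_2\supseteq\cdots$ such that $I_j$ has length at least $\eta_j/L$.

For $j<3L^2$ put $I_j=[0,1]$. Now let $j\ge3L^2$. Write $h_j(\s)=(i,e)$ and $g=g_i(\s,\cdot)$. The image $g(I_{j-1})$ is an interval $[a,b]$ with
\[b-a\ge\eta_{j-1}/L^2=j\ep_j/L^2\ge3\ep_j.\]
Let $k$ be the least integer such that $k\ep_j\ge a$ and $k\equiv e\pmod2$. Then $k\ep_j<a+2\ep_j$, and so $[k\ep_j,k\ep_j+\eta_j]\subseteq[a,b]$. Put
\[I_j=g^{-1}([k\ep_j,k\ep_j+\eta_j]).\]
This is a closed subinterval of $I_{j-1}$ whose length lies between $\eta_j/L$ and $L\eta_j$.

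The intervals have exactly one common point, which we call $t(\s)$. Since $\eta_j<\ep_j$, it has the following property: if $j\ge3L(\s)^2$ and $h_j(\s)=(i,e)$, then the number $y=g_i(\s,t(\s))$ satisfies
\[\operatorname{dist}(y,\ep_j\Int)\le\eta_j\qquad\mbox{and}\qquad\lfloor y/\ep_j\rfloor\equiv e\pmod2.\tag{$\ast$}\]

For each $i$ there are infinitely many $j$ with $h_j(\s)=(i,0)$, so ($\ast$) gives (i). For (ii), use lemma \ref{lemma_independent} to choose $j\ge3\max(L(\s),L(\s'))^2$ with $h_j(\s)=(i,0)$ and $h_j(\s')=(i',1)$. By ($\ast$), the integer $\lfloor y/\ep_j\rfloor$ is even for one of the two numbers in question and odd for the other.

It remains to check that $t$ is Borel. We claim that the endpoints of $I_j$ are Borel functions of $\s$. If this holds for $j-1$, then $i$, $e$, $a$ and $k$ are Borel functions on the Borel set where $3L(\s)^2\le j$. On that set the endpoints of $I_j$ are the unique solutions $x$ of the equations $g_i(\s,x)=k\ep_j$ and $g_i(\s,x)=k\ep_j+\eta_j$. These solutions have Borel graphs, so they are Borel by (B1). The claim follows by induction, and $t$ is the pointwise limit of the left endpoints.
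\end{proof}

\section{Generic bijections}\label{section_generic}

For $\lambda\in\{0,1,2\}$ let $\ell_{\lambda}$ be the linear form $\ell_{\lambda}(y,z)=y+\lambda z$. A non-zero vector is killed by at most one of these three forms.

\begin{definition}\label{def_generic}
Let $M\models T$ and $n\in\Nat$. A \emph{test curve} in $M$ is an $\calL$-definable map
\[(u_1,v_1,\dots,u_n,v_n):[0,1]\to(M\times M^2)^n\]
which satisfies the following conditions:
\begin{enumerate}
\item[(a)] for each $t\in[0,1]$, the elements $u_1(t),\dots,u_n(t)$ are distinct and the points $v_1(t),\dots,v_n(t)$ are distinct;
\item[(b)] each $u_i$ is regular;
\item[(c)] for each $i$, at least two of the three functions $\ell_{\lambda}\circ v_i$ are regular.
\end{enumerate}
A bijection $\beta:M\to M^2$ is \emph{generic} if for every test curve there is $t\in[0,1]$ such that
\[\beta(u_i(t))=v_i(t)\qquad\mbox{for }i=1,\dots,n.\]
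\end{definition}

\begin{remark}
Condition (c) allows a plane curve $v_i$ to run in any direction. It also ensures that, given any two such curves, some single form $\ell_{\lambda}$ is regular along both. This will let us separate points of the plane by means of proposition \ref{prop_separation}.
\end{remark}

\begin{proposition}\label{prop_existence}
Let $\beta_0:P\to P^2$ be any bijection. There is a generic Borel bijection $\beta:\Real\to\Real^2$ which extends $\beta_0$ and satisfies $\beta(x)=(x,0)$ for all $x\notin E\cup P$.
\end{proposition}
\begin{proof}
List as $f_k:\Real^{m_k}\times[0,1]\to(\Real\times\Real^2)^{n_k}$, for $k\in\Nat$, all maps of this shape which are definable in $\calR$ without parameters. Every test curve in $\calR$ has the form $f_k(c,\cdot)$. The set $C_k$ of those $c$ for which $f_k(c,\cdot)$ is a test curve is definable, and hence Borel. So
\[S=\{(k,c,r):k\in\Nat,\ c\in C_k,\ r\in\Real\}\]
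is a standard Borel space. The coordinate $r$ serves only to provide uncountably many copies of each test curve. The space $S$ is not empty, since $t\mapsto(t,(t,0))$ is a test curve.

For $\s=(k,c,r)$ write $f_k(c,\cdot)=(u^{\s}_i,v^{\s}_i)_{i\le n_k}$. List those of the $4n_k$ functions $u^{\s}_i$ and $\ell_{\lambda}\circ v^{\s}_i$ which are regular, in a fixed order. Repeat this list periodically to obtain $g_1(\s,\cdot),g_2(\s,\cdot),\dots$, and let $L(\s)$ be the least $L\in\Nat$ for which all of them are $L$-regular. For each $k$, regularity and $L$-regularity are definable conditions on $c$, so the $g_i$ and $L$ are Borel. Let $t:S\to[0,1]$ be given by proposition \ref{prop_separation}.

Let $D$ be the set of pairs $(\s,i)$ with $\s=(k,c,r)\in S$ and $1\le i\le n_k$. Define Borel maps $a:D\to\Real$ and $b:D\to\Real^2$ by
\[a(\s,i)=u^{\s}_i(t(\s)),\qquad b(\s,i)=v^{\s}_i(t(\s)).\]
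We claim that both are injective. Two pairs with the same $\s$ have different images by condition (a). Suppose that $\s\neq\s'$. Then $a(\s,i)\neq a(\s',i')$ by condition (b) and proposition \ref{prop_separation}(ii). By condition (c) there is a $\lambda$ for which $\ell_{\lambda}\circ v^{\s}_i$ and $\ell_{\lambda}\circ v^{\s'}_{i'}$ are both regular. The same proposition gives $\ell_{\lambda}(b(\s,i))\neq\ell_{\lambda}(b(\s',i'))$, which proves the claim.

Put $W=\Real\setminus(E\cup P)$. By proposition \ref{prop_separation}(i), the set $a(D)$ is contained in $E$ and so does not meet $W$. Likewise, each point of $b(D)$ is sent into $E$ by some $\ell_{\lambda}$. Since $\ell_{\lambda}(x,0)=x$, the set $b(D)$ does not meet $W\times\{0\}$.

Call $\s$ \emph{exceptional} if $a(\s,i)\in P$ or $b(\s,i)\in P^2$ for some $i$. By injectivity, only countably many $\s$ are exceptional. Let $D_0$ be the Borel set of those $(\s,i)\in D$ for which $\s=(k,c,r)$ is not exceptional and $r>0$. The unions
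\[U=P\cup W\cup a(D_0),\qquad V=P^2\cup(W\times\{0\})\cup b(D_0)\]
are disjoint unions of Borel sets, by (B1). Define a Borel bijection $\beta:U\to V$ by
\[\beta|_P=\beta_0,\qquad\beta(x)=(x,0)\ \mbox{ for }x\in W,\qquad\beta\circ a=b\ \mbox{ on }D_0.\]
The sets $\Real\setminus U$ and $\Real^2\setminus V$ are uncountable, for they contain $a(\s,1)$ and $b(\s,1)$ respectively whenever $\s=(k,c,r)$ is not exceptional and $r\le0$. By (B2), $\beta$ therefore extends to a Borel bijection $\Real\to\Real^2$.

Finally, let $f_k(c,\cdot)$ be a test curve. Choose $r>0$ such that $\s=(k,c,r)$ is not exceptional. Then $\beta(u^{\s}_i(t(\s)))=v^{\s}_i(t(\s))$ for all $i$, so $\beta$ is generic.
\end{proof}

\section{Definable sets}\label{section_definable}

Let $\calL^*$ be obtained from $\calL$ by adding unary function symbols $p,q$ and a binary function symbol $\pi$. Let $T^*$ consist of $T$ together with axioms saying that $\beta=(p,q)$ is a generic bijection with inverse $\pi$. Genericity is expressed by one first-order sentence for each definable family of curves, because being a test curve is a definable condition on the parameters.

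If $A$ is an $\calL^*$-substructure of a model of $T^*$, then $x$ lies in $A$ if and only if $\beta(x)$ lies in $A^2$. This accounts for the hypotheses of the following lemma, which concerns only the o-minimal theory.

\begin{lemma}\label{lemma_curve}
Let $A$ be a substructure of $N\models T$, and let
\[w=(a_1,b_1,\dots,a_n,b_n)\in(N\times N^2)^n,\]
where $n\ge1$. Suppose that the $a_i$ are distinct and lie outside $A$, and that the $b_i$ are distinct and lie outside $A^2$. Let $X$ be a set which is $\calL$-definable over $A$, let $O$ be a box with endpoints in $N$, and suppose that $w\in X\cap O$. Then some test curve in $N$ takes all its values in $X\cap O$.
\end{lemma}
\begin{proof}
Shrinking $X$, we may assume that the distinctness conditions satisfied by $w$ hold at every point of $X$.

Let $z\in N^d$ be a maximal subtuple of $w$ which is independent over $A$ in the sense of definable closure. Then $d\ge1$, and $w=F(z)$ for some map $F:N^d\to N^{3n}$ which is definable over $A$. By independence, $z$ lies in no set which is definable over $A$ and has empty interior. It follows from (O1) that every set definable over $A$ which contains $z$ contains a box around $z$, and that $F$ is $C^1$ near $z$. Hence there is a box around $z$ on which $F$ is $C^1$ and takes its values in $X\cap O$.

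Suppose that a component $G$ of $F$ has zero gradient at $z$. This is a condition on $z$ which is definable over $A$, so it holds throughout a box around $z$. By (O3), $G$ is constant on that box. By (O2), $G(z)$ then belongs to a finite set which is definable over $A$, and so $G(z)\in A$.

Write $F=(U_1,V_1,\dots,U_n,V_n)$, so that $U_i(z)=a_i$ and $V_i(z)=b_i$. By the last paragraph, the differentials at $z$ of the $U_i$ and of the $V_i$ are non-zero linear maps. Choose $e\in N^d$ outside all their kernels. Then the derivative at $z$ in the direction $e$ is non-zero for each $U_i$. For each $i$ it is also non-zero for at least two of the functions $\ell_{\lambda}\circ V_i$.

Consider the curve $t\mapsto F(z+t\delta e)$, for $t\in[0,1]$. If $\delta>0$ is small enough in $N$, then it is $C^1$, it takes its values in $X\cap O$, and the derivatives just mentioned vanish nowhere along it. By (O3) the corresponding functions of $t$ are regular, so this is a test curve.
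\end{proof}

We now show that an embedding which ignores the bijection can be replaced by a nearby one which respects it.

\begin{proposition}\label{prop_embedding}
Let $M$ and $N$ be models of $T^*$, with $N$ being $\aleph_1$-saturated. Let $A\subseteq B$ be countable $\calL^*$-substructures of $M$, and suppose that $A$ is also an $\calL^*$-substructure of $N$. Let $\phi:B\to N$ be an $\calL$-embedding which fixes $A$, let $x$ be a finite tuple from $B$, and let $O$ be a box in $N$ around $\phi(x)$. Then there is an $\calL^*$-embedding $\psi:B\to N$ which fixes $A$ and satisfies $\psi(x)\in O$.
\end{proposition}
\begin{proof}
Put $\psi(a)=a$ for $a\in A$, and regard the values $\psi(a)$, for $a\in B\setminus A$, as unknowns. We impose on them the following conditions:
\begin{enumerate}
\item[(1)] $\psi$ preserves every $\calL$-formula with parameters from $A$;
\item[(2)] $\beta(\psi(a))=(\psi(p(a)),\psi(q(a)))$ for all $a\in B\setminus A$;
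\item[(3)] $\psi(x)\in O$.
\end{enumerate}
A solution is an $\calL$-embedding which commutes with $p$ and $q$. It then commutes with $\pi=\beta^{-1}$, and so is an $\calL^*$-embedding. There are countably many unknowns and parameters. By saturation it therefore suffices to satisfy any finite set of the conditions.

Let $a_1,\dots,a_n$ be the distinct elements of $B\setminus A$ whose unknowns occur in such a finite set. If $n=0$ the conditions already hold, so suppose that $n\ge1$. Put $b_i=\beta(a_i)\in B^2$ and $w=(a_1,b_1,\dots,a_n,b_n)$. The $b_i$ are distinct, and they lie outside $A^2$ because $\pi(b_i)=a_i\notin A$. Since $\phi$ is injective and fixes $A$, the tuple $\phi(w)$ satisfies the hypotheses of lemma \ref{lemma_curve}.

Let $X\subseteq N^{3n}$ be the set defined by the following $\calL$-formulae over $A$:
\begin{itemize}
\item the chosen conditions of type (1), imposed on the $a$-coordinates;
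\item every equality between two coordinates which holds for $w$;
\item every equality between a coordinate and an element of $A$ which holds for $w$.
\end{itemize}
As $T$ has quantifier elimination, $\phi(w)$ lies in $X$. Choose a box $O'$ around $\phi(w)$ with the following property: whenever $a_i$ is a coordinate of $x$, the side of $O'$ which corresponds to $a_i$ is contained in the corresponding side of $O$.

By lemma \ref{lemma_curve} there is a test curve in $X\cap O'$. Since $N\models T^*$, there is a point $(a_1',b_1',\dots,a_n',b_n')$ of this curve with $\beta(a_i')=b_i'$ for all $i$. The assignment $\psi(a_i)=a_i'$ satisfies the chosen conditions of types (1) and (3). It satisfies those of type (2) because of the equalities included in the definition of $X$.
\end{proof}

\begin{corollary}\label{cor_QE}
$T^*$ has quantifier elimination.
\end{corollary}
\begin{proof}
Let $M$ and $N$ be $\aleph_1$-saturated models of $T^*$. It suffices to show that the isomorphisms between their countable $\calL^*$-substructures have the back-and-forth property. Use such an isomorphism to identify its domain and range with a single structure $A$, and let $B$ be the $\calL^*$-substructure of $M$ generated by $A$ and one further element. Then $B$ is countable. Since $T$ has quantifier elimination and $N$ is $\aleph_1$-saturated, there is an $\calL$-embedding of $B$ into $N$ which fixes $A$. Proposition \ref{prop_embedding}, with $x$ the empty tuple, gives an $\calL^*$-embedding which fixes $A$. The other direction is symmetric.
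\end{proof}

\begin{corollary}\label{cor_closed}
Let $M\models T^*$. Every closed subset of $M^n$ which is $\calL^*$-definable is $\calL$-definable.
\end{corollary}
\begin{proof}
Let $A$ be a countable $\calL^*$-substructure of $M$ over which the set is defined. Let $N$ be an $\aleph_1$-saturated elementary extension of $M$, and let $Y\subseteq N^n$ be the set defined by the same formula. Then $Y$ is closed.

Suppose that $x\in Y$, and that $y\in N^n$ has the same $\calL$-type over $A$ as $x$. We claim that $y\in Y$. Let $B$ be the $\calL^*$-substructure of $N$ generated by $A$ and $x$. By saturation there is an $\calL$-embedding $\phi:B\to N$ which fixes $A$ and sends $x$ to $y$. Given any box $O$ around $y$, proposition \ref{prop_embedding} provides an $\calL^*$-embedding $\psi:B\to N$ which fixes $A$ and satisfies $\psi(x)\in O$. By corollary \ref{cor_QE}, $\psi(x)$ lies in $Y$. So $y$ lies in the closure of $Y$, which proves the claim.

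Thus the definable set $Y$ is a union of sets of realisations of complete $\calL$-types over $A$. By saturation, each of these types contains an $\calL$-formula over $A$ which defines a subset of $Y$. By saturation again, finitely many of these formulae cover $Y$. Their disjunction defines $Y$ in $N$, and so it defines the original set in $M$.
\end{proof}

\section{Dimension}\label{section_dimension}

We recall the definition from \cite{vdD-dimension}.

\begin{definition}
A \emph{dimension function} on an expansion of the real field assigns to each definable set $X\subseteq\Real^n$, for each $n$, a value $d(X)\in\{-\infty,0,1,2,\dots\}$, subject to the following axioms.
\begin{enumerate}
\item[(D1)] $d(X)=-\infty$ if and only if $X$ is empty; $d(\{a\})=0$ for $a\in\Real$; and $d(\Real)=1$.
\item[(D2)] $d(X\cup Y)=\max(d(X),d(Y))$.
\item[(D3)] $d$ is invariant under permutations of the coordinates.
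\item[(D4)] Let $X\subseteq\Real^{n+1}$ be definable, with fibres $X_x\subseteq\Real$, and let $i\in\{0,1\}$. Then the set $X(i)=\{x\in\Real^n:d(X_x)=i\}$ is definable, and
\[d(\{(x,y)\in X:x\in X(i)\})=d(X(i))+i.\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_no_dimension}
An expansion of the real field which defines a bijection $\beta:\Real\to\Real^2$ has no dimension function.
\end{lemma}
\begin{proof}
Suppose that $d$ is one. By (D1) and (D4) we have $d(\Real^2)=2$, and the graph of a definable real-valued function has the same dimension as its domain. Write $\beta=(p,q)$. Applying the last remark twice, we find that the set
\[G=\{(x,p(x),q(x)):x\in\Real\}\]
has dimension $1$. On the other hand, a permutation of the coordinates turns $G$ into the graph of $\beta^{-1}:\Real^2\to\Real$. So $d(G)=2$ by (D3), a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
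Choose a bijection $\beta_0:P\to P^2$, and let $\beta$ be given by proposition \ref{prop_existence}. Then $(\calR,\beta)$ is a model of $T^*$.

Corollary \ref{cor_closed} gives the first assertion of (i). The second follows, because $\Int$ is closed and is not definable in an o-minimal structure. Every symbol of $\calL^*$ is interpreted by a Borel map or a Borel relation, and therefore quantifier-free formulae define Borel sets. So (ii) follows from corollary \ref{cor_QE}. Property (iii) follows from lemma \ref{lemma_E}, since $P$ is countable. Property (iv) is lemma \ref{lemma_no_dimension}.

Now suppose that the theory of $\calR$ is decidable. The new function symbols of $\calL$ may be indexed by their defining formulae, so $T$ is also decidable. The elements of $P$ are the values of the closed $\calL$-terms, and equality between these values is decidable. We may therefore choose $\beta_0$ to be computable. Add to $T^*$ the sentences which state that $\beta$ agrees with $\beta_0$ on each closed $\calL$-term. The resulting theory is recursively axiomatised and holds in $(\calR,\beta)$. All its models contain $(P,\beta_0)$ as an $\calL^*$-substructure, so it is complete by corollary \ref{cor_QE}. Hence it is decidable.
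\end{proof}

\begin{remark}
The counterexample does not depend on the precise form of the axioms. Iterating $\beta$ gives definable bijections between all the spaces $\Real^n$, for $n\ge1$, so no invariant of definable bijections can distinguish them.

For the same reason $(\calR,\beta)$ has no integer-valued Euler characteristic, that is, no additive and multiplicative invariant $\chi$ of definable bijections which takes the value $1$ on points. Removing a point from the line would give $\chi(\Real)=2\chi(\Real)+1$. So we would have $\chi(\Real)=-1$ and $\chi(\Real^2)=1$.
\end{remark}

Finally, the word `Borel' cannot be improved to `of Baire class one'.

\begin{proposition}\label{prop_baire}
Let $f:\Real\to\Real^2$ be a pointwise limit of a sequence of continuous maps. Suppose that every closed set definable in $(\calR,f)$ is definable in $\calR$. Then $f$ is definable in $\calR$, and in particular it is not surjective.
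\end{proposition}
\begin{proof}
Let $\omega(x)\in[0,\infty]$ be the oscillation of $f$ at $x$. The set $\{(x,r)\in\Real^2:\omega(x)\ge r\}$ is closed and definable in $(\calR,f)$, and hence definable in $\calR$. So the set $\{x:\omega(x)>0\}$ of discontinuities of $f$ is definable in $\calR$. It is meagre by Baire's theorem \cite[24.14]{Kechris}, and is therefore finite.

The closure of the graph of $f$ is also definable in $\calR$, and it agrees with the graph above every point of continuity. Hence $f$ is definable in $\calR$. Its image then has o-minimal dimension at most one.
\end{proof}

\section{Further work}

Two questions are left open by our construction.

\subsection*{Baire class}
We have made no attempt to minimise the Borel complexity of $\beta$. In view of proposition \ref{prop_baire}, it is natural to ask whether a bijection with property (i) of the theorem can be of Baire class two.

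\subsection*{Structures without the independence property}
The structure $(\calR,\beta)$ has the independence property. Indeed, let $y_1,\dots,y_n$ be distinct real numbers and let $e_1,\dots,e_n$ be signs. Then $u_i(t)=t+y_i$ and $v_i(t)=(e_i(i+t),0)$ form a test curve, and so there is a $t$ such that $p(t+y_i)$ has sign $e_i$ for every $i$. Our theorem therefore does not decide whether every expansion of the real field without the independence property has a dimension function.

\end{document}
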